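# Ultimate precision of sensing a dipolar condensate with a dephasing probe qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity qubit in a quasi-two-dimensional dipolar Bose-Einstein condensate can be used to estimate the relative dipolar strength $\chi$. When the spectrum has a roton, the quantum Fisher information obtained from its dephasing is known to grow linearly with the encoding time $t$. We determine the fastest possible growth in the same model. Optimized over all adaptive, ancilla-assisted controls, the Fisher information is asymptotic to $(8\pi^2/35)\,\kappa\,t^4/\ln^3t$, where $\kappa$ is given in closed form by the dispersion and the coupling. This holds throughout the roton window except possibly at countably many $\chi$, where we fix the constant within a factor of two. The limit is approached by a logarithmically chirped drive just outside a van Hove edge. One ancilla qubit gives a fraction $1/e$ of it, and the impurity alone already reaches order $t^{7/2}$.

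## I. Introduction

A small quantum probe can measure an environment that is too large to control. The precision of such a measurement is limited by the quantum Fisher information (QFI) of the probe [2]. For dephasing probes the QFI usually peaks at a finite encoding time [3,4], after which further waiting loses information.

Yuan *et al.* [1] found an exception. They studied an impurity qubit in a dipolar Bose-Einstein condensate (BEC), a reservoir with very long memory in the roton regime [5]. The QFI for the relative dipole-dipole interaction strength $\chi$ then oscillates under an envelope $At+Bt^{1/2}+C$. This leaves open how much information an encoding time $t$ can provide.

Faster growth is known in other settings. A probe-reservoir bound state gives $t^2$ [6]. Control gives $t^4$ for the frequency of a classical signal [7]. Closest to our problem, Fang *et al.* [8] obtained $t^4$ for the frequency of a single undamped oscillator driven through a qubit. A roton, however, is the edge of a continuum and is degenerate with phonons, so a drive near its frequency leaves a record in the bath and destroys the probe's coherence. Bounds for adaptive metrology with correlated noise [9] and for sensing classical power-law noise [10] are available. To our knowledge, none determines the long-time limit for this system.

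Here we find that limit, including its constant. Our protocol uses the impurity both to drive the condensate and to read its response as a phase. Bath-induced phases of dephasing qubits were studied in Refs. [11,12], and driving the target through the probe is the idea of Ref. [8]. The new elements are the optimal drive and a matching bound on every protocol.

Section II defines the model and the allowed protocols. Section III states the result, proves the lower and upper bounds, and discusses their scope. Section IV concludes.

## II. Quantum sensing protocol

We use the zero-temperature Bogoliubov model of Ref. [1], with $\hbar=1$ and units set by the axial trap. The dispersion is [13]

$$\omega_k=\tfrac12\sqrt{k^4+Pk^2[1+\chi\tilde v_D(k)]},\qquad \tilde v_D(k)=2-3\sqrt{\pi/2}\,k\,e^{k^2/2}\,\mathrm{erfc}(k/\sqrt2).\tag{1}$$

For $f\in\mathfrak h=L^2(0,\infty)$ let $B(f)=a(f)+a^\dagger(f)$, with $[a(f),a^\dagger(f')]=\langle f,f'\rangle$. In the interaction picture of the condensate,

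$$H(s)=Y\,B(v(s))+H_c(s),\qquad Y=|e\rangle\langle e|,\tag{2}$$

where $v(s)$ is the function $k\mapsto\lambda_ke^{i\omega_ks}$ and $\lambda_k^2=Qk^3e^{-\zeta^2k^2/2}/\omega_k$. The positive constants $P,Q,\zeta$ are known. The level splitting is included in $H_c$.

A *protocol* consists of an initial state of the qubit and any noiseless ancillas, an arbitrary control $H_c(s)$ on them for $0\le s\le t$, and a final measurement on them. Instantaneous gates are allowed, and intermediate measurements and feedback are included by dilation. The condensate starts in its quasiparticle vacuum and is accessed only through Eq. (2). As usual in local estimation, the protocol may be tuned to a working point but does not vary with $\chi$. We write $\mathcal F$ for its QFI and $\mathcal F^*(t)$ for the supremum over protocols. The scheme of Ref. [1] belongs to this class.

By Wick's theorem, the probe depends on the condensate only through

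$$C(\tau)=\int_0^\infty\lambda_k^2e^{-i\omega_k\tau}dk=\int_0^\infty J(\omega)e^{-i\omega\tau}d\omega .\tag{3}$$

We work in the roton window of Ref. [1], which is $4.23\lesssim\chi\lesssim5.67$ for $P=2$. There $\omega_k$ is positive and has exactly two critical points, both nondegenerate: the maxon $(k_M,\omega_M)$ and the roton $(k_m,\omega_m)$. The roton softens, $\partial_\chi\omega_m<0$.

Near $\omega_j$, for $j=m,M$, the spectral density $J$ is the sum of two terms:

- an edge term asymptotic to $\tilde g_j|\omega-\omega_j|^{-1/2}$, present only on the *inner* side ($\omega>\omega_m$ or $\omega<\omega_M$);
- a continuous background, equal to $\gamma_j>0$ at $\omega_j$, which comes from the other solution $q_j\ne k_j$ of $\omega_k=\omega_j$. For the roton this is the phonon branch.

We define

$$\tilde g_j=\lambda_{k_j}^2\sqrt{\frac{2}{|\omega''_{k_j}|}},\qquad \gamma_j=\frac{\lambda_{q_j}^2}{\omega'_{q_j}},\qquad b_j=\tilde g_j\,\partial_\chi\omega_j,\qquad \kappa_j=\frac{b_j^2}{\gamma_j}.\tag{4}$$

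In the notation of Ref. [1], $b_j=\omega_j^2a_j$. Stationary phase in Eq. (3) gives, for $\tau\ge0$,

$$|C(\tau)|\lesssim(1+\tau)^{-1/2},\qquad \partial_\chi C(\tau)=\sum_jc_j\tau^{1/2}e^{-i\omega_j\tau}+O\big((1+\tau)^{-1/2}\big),\tag{5}$$

with $|c_j|=\sqrt\pi|b_j|$. Constants in $\lesssim$ and $O(\cdot)$ are independent of $t$ and of the protocol.

Finally, define $V:L^2[0,t]\to\mathfrak h$ by $Vy=\int_0^ty(s)v(s)\,ds$, so that $V^\dagger V$ has kernel $C(s-s')$. Note that $J$ is bounded below on compact subsets of $(0,\infty)$. If $\varphi(s)=\int\hat\varphi(\omega)e^{-i\omega s}d\omega$ has its spectrum in such a set, then $f(k)=\lambda_k\hat\varphi(\omega_k)/J(\omega_k)$ satisfies

$$(V^\dagger f)(s)=\langle v(s),f\rangle=\varphi(s),\qquad\|f\|^2=\int\frac{|\hat\varphi|^2}{J}\,d\omega.\tag{6}$$

## III. Ultimate sensing precision at long encoding time

### A. Main result

**Theorem.** Let $\chi$ lie in the roton window and put $\kappa=\max(\kappa_m,\kappa_M)$.

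(a) If $\omega_M/\omega_m$ is irrational, then

$$\boxed{\ \mathcal F^*(t)=\Big[\frac{8\pi^2}{35}\,\kappa+o(1)\Big]\frac{t^4}{\ln^3t}\ }\qquad(t\to\infty).\tag{7}$$

For any ratio, the lower bound in Eq. (7) holds, and the upper bound holds with $\kappa$ replaced by $\kappa_m+\kappa_M\le2\kappa$.

(b) No feedback is needed for the lower bound. Conditional $\pi$ pulses and one $d$-level ancilla achieve a fraction $1-O(1/d)$ of the right side of Eq. (7). One ancilla qubit achieves the fraction $1/e$.

(c) Without an ancilla, ordinary $\pi$ pulses inside and before one Ramsey sequence achieve $\mathcal F\ge c\,t^{7/2}$ for large $t$, with $c>0$.

The ratio $\omega_M/\omega_m$ is analytic in $\chi$ and diverges at the instability. It is therefore rational for only countably many $\chi$.

### B. Protocols that reach the limit

**Signal and noise.** Suppose that pulses make the eigenvalue of $Y$ follow a path $y(s)\in\{0,1\}$. The condensate ends in the coherent state of amplitude $-iVy$, with phase $\frac12\Phi[y,y]$, where

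$$\Phi[\xi,\eta]=-2\int_0^tds\int_0^sds'\,\xi(s)\,\mathrm{Im}\,C(s-s')\,\eta(s').$$

The overlap of the condensate states for two paths $\eta\pm\xi/2$ is therefore

$$e^{-N/2+i\Phi[\xi,\eta]},\qquad N=\|V\xi\|^2.\tag{8}$$

Pulse-width modulation approximates any path with values in $[0,1]$ weakly by finite pulse sequences. At fixed $t$, Eq. (8) and its $\chi$ derivative converge in this limit. We may thus use such paths when bounding the supremum.

Prepare the ancilla in $\sum_n\psi_n|n\rangle$, with $n=-\frac{d-1}2,\dots,\frac{d-1}2$. In branch $n$ apply the path $\eta+n\xi$, and return the impurity to $|g\rangle$ at the end. The ancilla density matrix becomes

$$\rho_{nn'}=\psi_n\psi_{n'}\exp\Big\{-\tfrac12(n-n')^2N+i(n-n')\Phi[\xi,\eta]+\tfrac i2(n^2-n'^2)\Phi[\xi,\xi]\Big\}.$$

Write $\Phi=\Phi[\xi,\eta]$. For $d=2$ and equal amplitudes,

$$\mathcal F\ge e^{-N}(\partial_\chi\Phi)^2.\tag{9}$$

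Scaling $\xi$ so that $N=1$ gives $e^{-1}(\partial_\chi\Phi)^2/N$.

For large $d$, take $\psi_n\propto\cos[\pi n/(d+1)]$, so that $o_r=\sum_n\psi_n\psi_{n+r}=1-O(d^{-2})$ for $r=1,2$. Remove the phases at the working point by a fixed diagonal unitary. Then measure $(S-S^\dagger)/2i$, where $S$ shifts $n$ by one.

The variance of this observable is at most $(1-o_2e^{-2N})/2$. Its mean has slope $o_1e^{-N/2}|\partial_\chi\Phi|$ in magnitude, because the $\Phi[\xi,\xi]$ term cancels under $n\to-n-1$. With $N=1/d$, error propagation gives

$$\mathcal F\ge[1-O(1/d)]\,\frac{(\partial_\chi\Phi)^2}{N}.\tag{10}$$

This gain of a factor $e$ parallels the familiar one in frequency estimation under dephasing [14].

**The chirp.** Put $u=s/t$, $w=u(1-u)$ and $x=\ln[u/(1-u)]$, and note that $\int_0^1w^3du=1/140$. Fix $\delta>0$ and choose

$$\xi(s)=2\xi_0\,\mathrm{Re}\big[\Xi(u)e^{-i\omega_ms}\big],\qquad \Xi=w^{3/2}e^{i\mu x},\qquad \mu=\frac{(1+\delta)\ln t}{4\pi}.\tag{11}$$

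The instantaneous frequency lies below the roton edge by $\mu/(tw)$.

To find the noise, let $\hat\Xi(\nu)=\int_0^1\Xi e^{i\nu u}du$. One integration by parts gives $|\hat\Xi(\nu)|\lesssim\mu/(1+|\nu|)$. For $\nu\ge0$ we can also deform the contour to the circular arc $\mathrm{Im}\,x=\theta<\pi$ in the upper half-plane. On this arc $|e^{i\mu x}|=e^{-\theta\mu}$ and $|e^{i\nu u}|\le1$, so

$$|\hat\Xi(\nu)|\lesssim\frac{\mu\,e^{-\theta\mu}}{1+\nu}\qquad(\nu\ge0).$$

In $N=\int J(\omega)\,|\int_0^t\xi e^{i\omega s}ds|^2d\omega$, the roton edge term thus contributes $O(\xi_0^2t^{3/2}\mu^2e^{-2\theta\mu})$. This is $o(\xi_0^2t)$ if we take $\theta(1+\delta)>\pi$. The counter-rotating part, and all frequencies at a fixed distance from $\omega_m$, change $\sqrt N$ by $O(\xi_0\mu)$. Parseval's identity for the background then gives

$$N=\frac{2\pi\gamma_m}{140}\,\xi_0^2\,t\,[1+o(1)].\tag{12}$$

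The signal is $\partial_\chi\Phi=\int_0^t\varrho(s')\eta(s')ds'$, where

$$\varrho(s')=-2\,\mathrm{Im}\int_{s'}^t\xi(s)\,\partial_\chi C(s-s')\,ds.$$

Insert Eq. (5). Its remainder contributes $O(\xi_0t^{1/2})$ to $\varrho$. The nonresonant terms contribute $O(\xi_0\mu t^{1/2})$, by integration by parts.

For the resonant term, regard $w$ as a function of $x$ and set $z=x-x'$. Since $u-u'=2\sinh(z/2)\sqrt{w(x)w(x')}$,

$$\int_{u'}^1(u-u')^{1/2}\,\Xi^*\,du=e^{-i\mu x'}\int_0^\infty e^{-i\mu z}\Big(2\sinh\frac z2\Big)^{1/2}w(x')^{1/4}\,w(x'+z)^{11/4}dz .$$

Subtract $z^{1/2}e^{-z}w(x')^3$ from the amplitude. The difference is $O(z^{3/2})$ at zero. Its second derivative is integrable uniformly in $x'$, because $w(x')e^{z}\le e^{x'+z}$ and $w(x)\le e^{-|x|}$. The $z$ integral is therefore $\frac{\sqrt\pi}2(i\mu)^{-3/2}w(x')^3+O(\mu^{-2})$. Hence, uniformly in $s$ and with a constant phase $\theta_0$,

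$$\varrho(s)=\pi\xi_0|b_m|\,(t/\mu)^{3/2}\big[w^3\cos(\omega_ms-\mu x+\theta_0)+o(1)\big].\tag{13}$$

Take $\eta=1$ where this cosine is positive and $\eta=0$ elsewhere. The positive part of a cosine has mean $1/\pi$, so

$$\partial_\chi\Phi=\frac{\xi_0|b_m|\,t^{5/2}}{140\,\mu^{3/2}}[1+o(1)],\qquad \frac{(\partial_\chi\Phi)^2}{N}=\frac{\kappa_m\,t^4}{280\pi\mu^3}[1+o(1)].\tag{14}$$

At fixed $N$, Eq. (12) gives $\xi_0=O(t^{-1/2})$. Moving $\eta$ toward $1/2$ by $d\sup|\xi|$ therefore keeps every path in $[0,1]$ without changing Eq. (14).

For the maxon, replace $m$ by $M$ and reverse the sign of the chirp. Letting $\delta\to0$ and using $(4\pi)^3/(280\pi)=8\pi^2/35$ proves part (b). Letting $d\to\infty$ proves the lower bound in part (a).

**The impurity alone.** For $s<t/2$, flip the qubit between $|g\rangle$ and $|e\rangle$ along a path $\eta$. At $t/2$ apply a $\pi/2$ pulse. Subsequent $\pi$ pulses generate two paths $(1\pm\xi)/2$, so Eqs. (8) and (9) apply to the qubit itself, with $\eta=1/2$ on the second half.

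Choose $\xi=t^{-3/4}\cos\omega_ms$ on $[t/2,t]$ and zero before. Equation (5) gives $N=O(1)$ and

$$\varrho(s)=\tfrac23|c_m|\,t^{3/4}\Big\{\big[(1-u)^{3/2}-(\tfrac12-u)_+^{3/2}\big]\cos(\omega_ms+\theta_1)+O(t^{-1})\Big\}$$

for a constant phase $\theta_1$. On the first half, set $\eta=1$ exactly where this cosine is positive. That half contributes a positive multiple of $t^{7/4}$ to $\partial_\chi\Phi$, while the second half contributes $O(t^{3/4})$. Equation (9) proves part (c).

### C. Upper bound for all protocols

Let $U(s)$ be the propagator of Eq. (2), and let $\Psi_0$ be the purified initial state. Define

$$Y(s)=U^\dagger(s)YU(s),\qquad\mathbf y(s)=Y(s)\Psi_0 .$$

Operators on $L^2[0,t]$ act on the time argument of the vector-valued function $\mathbf y$, whose norm is at most $\sqrt t$. The linear estimates below extend to such functions componentwise.

Let $T$ have kernel $\partial_\chi C(s-s')$ for $s>s'$ and zero otherwise. Then $T+T^\dagger=\partial_\chi(V^\dagger V)$.

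We bound the QFI by that of a suitable purification, following Ref. [15]. The aim is to choose one whose derivative is nearly orthogonal to all bath modes that have already interacted with the probe.

**Lemma 1.** Let $\dot Vy=\int_0^ty(s)\dot v(s)ds$ be any Hilbert-Schmidt (HS) operator satisfying $V^\dagger\dot V+\dot V^\dagger V=T+T^\dagger$. Put

$$D(s,s')=\langle\dot v(s),v(s')\rangle,\qquad E=\iint_{s'<s}|D|\,ds\,ds',\qquad W=\int_0^t\|\dot v(s)\|\,ds.$$

Then every protocol satisfies

$$\sqrt{\mathcal F}\le2\big(\|\dot V\mathbf y\|^2+2EW\big)^{1/2}+4E.\tag{15}$$

*Proof.* Replacing $v$ by $v+\epsilon\dot v$ changes $C$, to first order, exactly as $\chi\to\chi+\epsilon$ does. The Wick-Dyson series of the reduced state converges absolutely, so the two variations give the same derivative of that state. Thus $\mathcal F\le4\|\partial_\epsilon\Psi\|^2$, where $\Psi=U(t)\Psi_0$.

The Heisenberg equation gives

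$$U^\dagger(s)a(f)U(s)=a(f)-i\int_0^s\langle f,v(s')\rangle\,Y(s')\,ds'.\tag{16}$$

By Duhamel's formula,

$$iU^\dagger(t)\,\partial_\epsilon\Psi=\int_0^tY(s)\,a^\dagger(\dot v(s))\Psi_0\,ds+2\iint_{s'<s}\mathrm{Im}D(s,s')\,Y(s)Y(s')\Psi_0\,ds\,ds' .$$

The second term has norm at most $2E$.

The operator in Eq. (16) commutes with $Y(s)$, and the commutator of two projectors has norm at most $1/2$. For $s'\le s$ it follows that

$$\|[a(\dot v(s)),Y(s)Y(s')]\|\le\int_0^s|D(s,r)|\,dr .$$

The squared norm of the first term is the double integral of $\langle a(\dot v(s))Y(s)Y(s')a^\dagger(\dot v(s'))\rangle$. For $s'<s$, move the annihilator to the right. For $s'>s$, use the complex conjugate relation. The contractions sum to $\|\dot V\mathbf y\|^2$, and the commutators contribute at most $2EW$. ∎

**Choice of purification.** Put

$$\varepsilon=t^{-5/4},\qquad G=(V^\dagger V+\varepsilon)^{-1},\qquad Z=\varepsilon G,\qquad Z'=\varepsilon(VV^\dagger+\varepsilon)^{-1}.$$

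With $V_0=\partial_\chi V$, choose

$$\dot V=VG\,(T+T^\dagger Z)+Z'V_0Z.\tag{17}$$

Since $V^\dagger VG=1-Z$ and $V^\dagger Z'=ZV^\dagger$,

$$V^\dagger\dot V-T=-ZT+(1-Z)T^\dagger Z+ZV^\dagger V_0Z.\tag{18}$$

The right side is anti-Hermitian, because $V^\dagger V_0+V_0^\dagger V=T+T^\dagger$. The hypothesis of Lemma 1 therefore holds exactly.

We now estimate the terms. Both $\partial_\chi\omega_k=Pk^2\tilde v_D/(8\omega_k)$ and $\partial_\chi\ln\lambda_k$ are bounded, and Eq. (5) gives $\|V\|^2\lesssim t^{1/2}$. Hence

$$\|V_0\|\lesssim t^{5/4},\qquad\|V_0\|_{\rm HS}\lesssim t^{3/2}.$$

Multiply each leading term of Eq. (5), restricted to $\tau>0$, by a smooth cutoff in $\tau/t$ equal to one on $[0,1]$. Its Fourier transform is $O\big(t^{3/2}(1+t|\omega-\omega_j|)^{-3/2}\big)$. Divide the part with $|\omega-\omega_j|<\omega_m/2$ by $J$. Summing over $j$ and evaluating at $\omega_k$ defines a multiplication operator $M$ on $\mathfrak h$ such that

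$$T=V^\dagger MV+T_r,$$

$$\|M\|\lesssim t^{3/2},\qquad\|MV\|_{\rm HS}=\|M^\dagger V\|_{\rm HS}\lesssim t^{3/2},\qquad\|T_r\|\lesssim t^{1/2},\qquad\|T_r\|_{\rm HS}\lesssim(t\ln t)^{1/2}.$$

We also have $\|VG^{1/2}\|\le1$, $\|G^{1/2}\|\le\varepsilon^{-1/2}$ and $\|VZ\|\le\sqrt\varepsilon$. It follows that

$$\|G^{1/2}T\|_{\rm HS}+\|G^{1/2}T^\dagger\|_{\rm HS}\lesssim t^{3/2},\qquad \|G^{1/2}T^\dagger Z\|\lesssim t^{9/8},\qquad\|ZT\|_{\rm HS}\lesssim t^{7/8}.$$

Equation (17) now gives $\|\dot V-VGT\|\lesssim t^{5/4}$ and $W\le\sqrt t\,\|\dot V\|_{\rm HS}\lesssim t^2$. The kernel of $V^\dagger\dot V$ at $(s',s)$ is $D(s,s')^*$, and that of $T$ vanishes there when $s'<s$. Equation (18) therefore gives $E\le t\,\|V^\dagger\dot V-T\|_{\rm HS}\lesssim t^{15/8}$. Lemma 1 yields, uniformly over protocols,

$$\sqrt{\mathcal F}\le2\|G^{1/2}T\mathbf y\|+O(t^{31/16}).\tag{19}$$

**Splitting the signal.** The next lemma separates the part of $T\mathbf y$ that is masked by the large edge noise from the part masked only by the background. It uses the change of variables that diagonalizes the finite Hilbert transform [16]. For $\eta\in L^2[0,1]$, extended by zero, define

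$$(I\eta)(u)=\frac2{\sqrt\pi}\int_{-\infty}^u(u-u')^{1/2}\eta(u')\,du',\qquad w_\delta(u)=\frac{(u+\delta)(1+\delta-u)}{1+2\delta}.$$

**Lemma 2.** Fix $\delta>0$. For large $\mu$ there are functions $h_1,h_2\in H^1(\mathbb R)$, linear in $\eta$, with $I\eta=h_1+h_2$ on $[0,1]$. The spectrum of $h_2$ lies on a prescribed half-line, positive or negative, and

$$\|h_1\|\le\mu^{-3/2}\|w_\delta^{3/2}\eta\|+O(\mu^{-2})\|\eta\|,\qquad\|h_1\|_{H^1}+\|h_2\|_{H^1}\lesssim\mu^2e^{\pi\mu}\|\eta\|.$$

*Proof.* Let $x=\ln[(u+\delta)/(1+\delta-u)]$, so that $du/dx=w_\delta$. The map $\mathcal Uh=w_\delta^{1/2}h$ is unitary from $L^2(-\delta,1+\delta)$ to $L^2(\mathbb R,dx)$. Let $h=\psi I\eta$, where $\psi$ is smooth, has compact support in $(-\delta,1+\delta)$, and equals one on $[-\delta/2,1+\delta/2]$.

The map $\mathcal U\eta\mapsto\mathcal Uh$ has kernel $\frac2{\sqrt\pi}(x-x')_+^{1/2}K(x,x')$. Here $K$ is smooth, both variables range over bounded sets, and $K(x',x')=w_\delta^{3/2}$ on the support of $\eta$. Subtract the kernel $\frac2{\sqrt\pi}(x-x')_+^{1/2}e^{-(x-x')}K(x',x')$. The difference is $(x-x')_+^{3/2}$ times a smooth, exponentially decaying function. By the Schur test it maps $L^2$ boundedly into the Sobolev space $H^2$. Thus

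$$\mathcal Uh=(1+\partial_x)^{-3/2}\,\mathcal U(w_\delta^{3/2}\eta)+r,\qquad\|r\|_{H^2}\lesssim\|\eta\|.$$

Write $h=h_<+h_>$, where $\mathcal Uh_<$ contains the modes $e^{ipx}$ with $p<-\mu$. Then $h_<$, extended by zero, obeys the $L^2$ bound claimed for $h_1$.

The variable $x$ maps the upper half-plane onto the strip $0<\mathrm{Im}\,x<\pi$. It sends the rest of the real axis to $\mathrm{Im}\,x=\pi$, where $|e^{ipx}|=e^{-\pi p}$. Hence $h_>$ continues to a function in the Hardy space of the upper half-plane, with

$$\|h_>\|^2_{L^2(\mathbb R)}\le(1+e^{2\pi\mu})\|h\|^2.$$

By the Paley-Wiener theorem, its spectrum lies on a half-line.

Let $\sigma$ be a standard mollifier of width $\mu^{-2}$, and set

$$h_2=\sigma*h_>,\qquad h_1=\sigma*h_<+(h-\sigma*h).$$

These sum to $I\eta$ on $[0,1]$. Since $\|h\|_{H^1}\lesssim\|\eta\|$, we have $\|h-\sigma*h\|\lesssim\mu^{-2}\|\eta\|$. Differentiating a mollified function costs a factor $O(\mu^2)$, which gives the $H^1$ bounds. Complex conjugation gives the other half-line. ∎

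**The largest available drive.** A classical path in $[0,1]$ has long-time Fourier amplitude at most $1/\pi$ at any nonzero frequency. The operators $Y(s)$ do not commute, so the corresponding quantum statement needs proof. For an interval $\mathcal I\subset[0,t]$ of length $\ell$, let

$$\bar Y_j=\frac1\ell\int_{\mathcal I}e^{i\omega_js}Y(s)\,ds.$$

**Lemma 3.** As $\ell\to\infty$, uniformly in $t$, $\mathcal I$ and the protocol, $\|\bar Y_j\Psi_0\|^2\le\pi^{-2}+o(1)$. If $\omega_M/\omega_m$ is irrational, then

$$\|\bar Y_m\Psi_0\|^2+\|\bar Y_M\Psi_0\|^2\le\pi^{-2}+o(1).$$

*Proof.* We prove the second claim. The first follows by the same argument with one mode.

Fix $\delta'>0$. Choose a real band-limited Schwartz function $p$ with $\|p-1_{[0,1]}\|_1\le\delta'$. Put $p_\ell(s)=\ell^{-1}p((s-s_0)/\ell)$, where $s_0$ is the start of $\mathcal I$. For large $\ell$, Eq. (6) gives orthogonal vectors $f_j$ with

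$$\langle f_j,v(s)\rangle=p_\ell(s)e^{i\omega_js},\qquad\|f_j\|^2=O(1/\ell).$$

By Eq. (16), $\|\bar Y_j\Psi_0\|\le\|a(f_j)\Psi\|+\delta'$.

For a unit vector $z\in\mathbb C^2$, let $X=\frac12B(\sum_jz_jf_j)$. This operator commutes with $H_c$ and with $Y$, and $0\le Y\le1$. For $\beta>0$,

$$\frac d{ds}\langle e^{\beta X}\rangle=\beta\Delta(s)\langle Ye^{\beta X}\rangle\le\beta\Delta_+(s)\langle e^{\beta X}\rangle,\qquad\Delta(s)=p_\ell(s)\,\mathrm{Im}\sum_jz_j^*e^{i\omega_js},$$

where $\Delta_+=\max(\Delta,0)$. The phases $(\omega_ms,\omega_Ms)$ equidistribute on the torus, uniformly in their initial values. The torus mean of $(\mathrm{Im}\sum_jz_j^*e^{i\theta_j})_+$ is

$$\frac1\pi\int_0^{2\pi}|z_m^*+z_M^*e^{i\phi}|\,\frac{d\phi}{2\pi}\le\frac1\pi,$$

by Cauchy-Schwarz. Thus $\int_0^t\Delta_+ds\le R$, with $R=1/\pi+\sqrt2\,\delta'+o(1)$.

Let $\alpha\in\mathbb C^2$ be the outcome of a hypothetical heterodyne measurement of $a(f_m)$ and $a(f_M)$ in the state $\Psi$. Gronwall's inequality and antinormal ordering give

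$$\mathbb E\,e^{\beta\,\mathrm{Re}\langle z,\alpha\rangle}\le e^{\beta R+O(\beta^2/\ell)},\qquad \sum_j\|a(f_j)\Psi\|^2\le\mathbb E|\alpha|^2 .$$

Take $\beta=\sqrt\ell$, and sum over a finite net of directions $z$ for which $\max_z\mathrm{Re}\langle z,\alpha\rangle\ge(1-\delta')|\alpha|$. This gives

$$\mathbb E\exp\{\sqrt\ell\,[(1-\delta')|\alpha|-R]\}=O(1).$$

Hence $(1-\delta')(\mathbb E|\alpha|^2)^{1/2}\le R+O(\ell^{-1/2})$. Let $\ell\to\infty$ and then $\delta'\to0$. ∎

**Completion of the proof.** Put $\eta_j(u)=e^{i\omega_jtu}\mathbf y(tu)$. Divide $[0,t]$ into equal intervals of length between $\ell$ and $2\ell$, with $\ell$ fixed. Let $\bar\eta_j$ be the interval average of $\eta_j$, which equals $\bar Y_j\Psi_0$ on each interval.

The primitive of $\eta_j-\bar\eta_j$ is $O(\ell/t)$, so $\|I(\eta_j-\bar\eta_j)\|\lesssim\ell/t$. Equation (5) then gives

$$(T\mathbf y)(s)=\sum_j\frac{\sqrt\pi}2c_j\,t^{3/2}e^{-i\omega_js}(I\bar\eta_j)(s/t)+\text{remainder},\tag{20}$$

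where the remainder has $L^2[0,t]$ norm $O(\ell t)$.

Apply Lemma 2 to each $\bar\eta_j$, now with $\mu=(1-\delta)\ln t/(4\pi)$. Choose the half-line so that $h_2$ contributes only on the inner side of $\omega_j$. Fix a small $\Omega>0$, and keep only the frequencies with $|\omega-\omega_j|\le\Omega$. By the $H^1$ bounds, the discarded part of Eq. (20) has norm $O(t\mu^2e^{\pi\mu})=O(t^{5/4}\mu^2)$. Represent the retained parts by Eq. (6). We obtain

$$T\mathbf y=V^\dagger(f_1+f_2)+\mathbf r,\qquad\|\mathbf r\|\lesssim t^{5/4}\mu^2,$$

where $f_i$ comes from $h_i$. Consequently,

$$\|G^{1/2}T\mathbf y\|\le\|f_1\|+\|f_2\|+\varepsilon^{-1/2}\|\mathbf r\|.$$

The last term is $O(t^{15/8}\mu^2)$. On the inner side of an edge, $1/J\lesssim|\omega-\omega_j|^{1/2}$, so

$$\|f_2\|^2\lesssim t^{7/2}\mu^4e^{2\pi\mu}=t^{4-\delta/2}\mu^4 .$$

Both terms are negligible compared with $t^2/\mu^{3/2}$.

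The two edges contribute orthogonally to $f_1$. Near each edge $J\ge\gamma_j^\Omega$, where $\gamma_j^\Omega\to\gamma_j$ as $\Omega\to0$. Parseval's identity and Lemma 2 give

$$\|f_1\|^2\le\frac{t^4}{\mu^3}\left[\sum_j\frac{\pi^2b_j^2}{4}\,\frac1{2\pi\gamma_j^\Omega}\int_0^1w_\delta^3\,\|\bar\eta_j(u)\|^2du+o(1)\right].$$

Insert this into Eq. (19) and apply Lemma 3. Take $t\to\infty$, then $\ell\to\infty$, then $\Omega,\delta\to0$. For irrational $\omega_M/\omega_m$,

$$\limsup_{t\to\infty}\frac{\mathcal F^*(t)\ln^3t}{t^4}\le4\cdot\frac{\pi\kappa}8\cdot\frac1{\pi^2}\cdot\frac{(4\pi)^3}{140}=\frac{8\pi^2}{35}\,\kappa .$$

For an arbitrary ratio, the one-mode bound of Lemma 3 gives the same result with $\kappa_m+\kappa_M$ in place of $\kappa$. This completes the proof of the theorem. ∎

### D. Discussion

Equation (7) has a simple origin. At a distance $\Delta\omega$ outside the edge, the response of the condensate scales as $\Delta\omega^{-1/2}$, so its $\chi$ derivative scales as $\Delta\omega^{-3/2}$. The noise there is only the background. The QFI therefore accumulates at a rate proportional to $\kappa/\Delta\omega^3$.

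A signal of finite duration cannot avoid the singular side of the edge completely. The chirp in Eq. (11) suppresses its leakage by about $e^{-2\pi\mu}$, the factor that also appears in the Unruh effect for an observer of finite lifetime [17]. Balancing it against the $t^{1/2}$ enhancement of the edge noise forces $\Delta\omega\gtrsim(\ln t)/t$. This produces $t^4/\ln^3t$.

Reference [1] attributed the benefit of long encoding to the memory created by the roton. Lemma 1 gives this a form that covers every protocol. Below the roton threshold, where $\omega_k'>0$, represent the bath by $v(s)=\sqrt J\,e^{i\omega s}$ and take $\dot v=(\partial_\chi J/2J)v$. Then $\|\dot v\|$ is finite and constant, and $D=\partial_\chi C/2$ is integrable in $s-s'$. Thus $E$, $W$ and $\|\dot V\mathbf y\|$ are all $O(t)$, and $\mathcal F^*=O(t^2)$. Growth faster than $t^2$ is therefore impossible below the threshold and possible throughout the roton window.

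At inverse temperature $\beta$, the phase in Eq. (8) is unchanged and $J$ is multiplied by $\coth(\beta\omega/2)$ in $N$. The lower bounds persist, with $\kappa_j$ replaced by $\kappa_j\tanh(\beta\omega_j/2)$. We have proved the matching upper bound only at zero temperature.

Like the result of Ref. [1], the theorem concerns local estimation in the harmonic model. The optimal protocol needs ideal fast pulses and prior knowledge of the edge frequency on the scale $1/t$. Its asymptotic regime requires $\gamma_jt\gg1$, which is a long time at weak coupling. In a real condensate, roton damping, finite size and nonlinear response would eventually end the growth. We also leave open whether the order $t^4/\ln^3t$ can be reached without an ancilla.

## IV. Conclusion

We have determined the ultimate long-time precision with which a dephasing impurity can measure the dipolar strength of a condensate in the roton regime. The previously known linear growth of the QFI can be raised to order $t^{7/2}$ with the impurity alone, and to order $t^4/\ln^3t$ with one additional qubit. No adaptive protocol has a faster growth, and the optimal coefficient is $8\pi^2\kappa/35$ for all but countably many $\chi$. The Cramér-Rao limit on the error therefore improves from $t^{-1/2}$ to $(\ln t)^{3/2}/t^2$.
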